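\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\orig}{\textsf{orig}}
\newcommand{\SSRE}{\textsc{Split Set Re-Embedding}}

\begin{document}

\title{Re-Embedding Split Vertices by Fitting Stencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \SSRE\ we are given a graph $G$, a vertex set $S$, and a planar drawing
of $G-S$. The question is whether, after at most $k$ splits of the vertices
in $S$, their copies can be added to the drawing without crossings.
N\"ollenburg, Sorge, Terziadis, Villedieu, Wu, and Wulms solved this problem
in $2^{O(k^2)}\cdot n^{O(1)}$ time by merging partial drawings along a
sphere-cut decomposition. We give a short proof of their theorem, which also
lowers the running time to $2^{O(k\log k)}\cdot n^{O(1)}$. We guess a planar
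multigraph of size $O(k)$ that certifies the planarity of the whole solution.
What remains is a labeling problem that a textbook dynamic program solves.
\end{abstract}

\section{Introduction}

Edge crossings make a drawing hard to read, and removing them by deleting
vertices or edges loses information. \emph{Vertex splitting} is an alternative
that keeps every edge: a vertex is replaced by two copies, which divide its
edges between them. Deciding whether $k$ splits suffice to make an abstract
graph planar is \textsf{NP}-complete~\cite{faria}. With $k$ as the parameter,
N\"ollenburg et al.~\cite{nstvww} gave a non-uniform fixed-parameter
(\textsf{FPT}) algorithm for this problem, and Colin de Verdi\`ere and
Hlin\v{e}n\'y~\cite{cdvh} later gave a uniform one.

N\"ollenburg et al.\ also studied splitting in a given drawing, where the
vertices that are not split have to stay in place. In their problem \SSRE,
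the vertices to be split are prescribed, and their copies must be inserted
into a planar drawing $\Gamma$ of the remaining graph. If the neighbors of each
copy were prescribed as well, this would be a drawing extension problem
solvable in linear time~\cite{angelini}. Since they are not, the problem
contains \textsc{Face Cover}~\cite{bm} and is
\textsf{NP}-complete~\cite{nstvww}.

The main theorem of~\cite{nstvww} solves \SSRE\ in
$2^{O(k^2)}\cdot n^{O(1)}$ time, and we know of no other proof of it. The
algorithm, as described in the full version on arXiv, makes $\Gamma$
$10k$-outerplanar and bridgeless and computes a sphere-cut decomposition. It
then assembles a drawing bottom-up, storing an embedded \emph{nesting graph}
for every face that the current noose passes through. Much of the proof is
spent on the separate procedures for leaves, inner nodes, and the root, and on
showing that the partial drawings can be merged without crossings.

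\subsubsection{Contributions.}
We give a proof in which partial drawings are never merged. Take a face of
$\Gamma$ together with the copies that a solution places in it, shrink each of
its boundary walks to a point, and discard repetitions. We call the resulting
planar multigraph a \emph{stencil}. The stencils of a solution have total size
$O(k)$, so we can guess them at the start (Section~\ref{sec:patterns}). It then
suffices to label each boundary walk with nondecreasing numbers that say which
stencil edges are used where. Every such labeling can be drawn without
crossings (Section~\ref{sec:fit}). The labels lie on a graph of treewidth $O(k)$
(Section~\ref{sec:tw}), and a standard dynamic program finds them
(Section~\ref{sec:dp}). The running time is
$2^{O(k\log k)}\cdot n^{O(1)}$. The drawing is not preprocessed, and it may
have bridges, cut vertices, and any number of components.

Several of the ideas come from earlier work. N\"ollenburg et al.\ already
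obtain width $O(k)$ from the fact that everything relevant is close to one of
$2k$ faces. Their nesting graphs also compress consecutive edges to the same
copy and are bounded by Euler's formula. The plan of guessing a pattern,
checking it once, and fitting it into an auxiliary graph of small treewidth
follows Eiben et al.~\cite{eiben}, who extend connected 1-planar drawings and
do the fitting with Courcelle's theorem. Our contribution is a kind of pattern
for which fitting is a simple labeling problem, even if a face has arbitrarily
many boundary walks. We use no lemma from either paper.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n$ vertices. \emph{Splitting} a vertex
replaces it by two non-adjacent \emph{copies} and gives each of its edges to
one of them. A copy may receive no edge, and it may be split again. Allowing
an edge to go to both copies, as in~\cite{nstvww}, makes no difference, because
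duplicates can be deleted.

\begin{problem}[\SSRE~\cite{nstvww}]
The input is a graph $G=(V,E)$, a set $S\subseteq V$, a planar topological
drawing $\Gamma$ of $G-S$, and an integer $k\ge|S|$. Decide whether at most
$k$ splits, which affect every vertex of $S$ and no vertex of $V\setminus S$,
can turn $G$ into a graph with a planar drawing that extends~$\Gamma$.
\end{problem}

A \emph{copy set} is a set $Q$ with a map $\orig\colon Q\to S$ such that
$|Q|\le|S|+k$ and every $s\in S$ has at least two preimages, the copies of $s$.
Note that $|Q|\le 2k$. A \emph{solution} is a crossing-free extension of
$\Gamma$ by a copy set and by one edge for each edge of $G$ incident to $S$,
where every endpoint in $S$ is replaced by one of its copies. The yes-instances
are exactly the instances that have a solution. We call an edge $ps\in E$ with
$p\notin S$ and $s\in S$ a \emph{demand} of $p$. As in~\cite{nstvww}, a vertex
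with a demand is a \emph{pistil}.

\subsubsection{Drawing inside a face.}
We regard $\Gamma$ as drawn on the sphere, so that the outer face plays no
special role. A face $f$ is bounded by one closed walk for each component of
$\Gamma$ incident to it. We call these walks the \emph{rims} of $f$ and
traverse them with $f$ on the left. As usual, $\Gamma$ is given in a form from
which the faces and their rims can be computed in polynomial time. A
\emph{corner} is a visit of a rim to a pistil, where an isolated vertex counts
as a rim with a single visit. A pistil may have several corners on the same
rim. We fix a starting point on each rim, which orders its corners linearly.

An \emph{insertion} into $f$ consists of a graph on new vertices and, for each
rim $\rho$ of $f$, a list $L_\rho$ of edges that join new vertices to corners
of $\rho$, sorted by corner. It is \emph{drawable} if it can be drawn in $f$
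without crossings so that a walk along each rim $\rho$ meets the edges of
$L_\rho$ in the listed order. Its \emph{contraction} is the multigraph in
which, for each $\rho$, the edges of $L_\rho$ end at one additional vertex
$z_\rho$ instead of at their corners. The following observation is folklore.

\begin{lemma}\label{lem:holes}
An insertion is drawable if and only if its contraction has a planar drawing
in which each $L_\rho$ is the clockwise order of the edges around $z_\rho$.
\end{lemma}
\begin{proof}
Cutting along $\Gamma$ turns $f$ into a sphere with one hole per rim, and each
rim runs clockwise around its hole. Shrinking each hole to a point proves the
``only if'' part.

Conversely, draw the contraction on a sphere and remove a small disk around
each $z_\rho$. Remove from $f$ a thin collar along each rim. We obtain two
spheres with the same number of holes. By the classification of surfaces, an
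orientation-preserving homeomorphism maps the first to the second and, for
every $\rho$, the hole of $z_\rho$ to that of $\rho$. It carries the drawing
into $f$. Each collar is an annulus, and the loose edge ends on one side of it
have the same cyclic order as their corners on the other side. Hence we can
connect them without crossings.
\qed
\end{proof}

\subsubsection{Tree decompositions.}
A \emph{tree decomposition} of a graph is a tree whose nodes carry vertex sets,
called \emph{bags}, such that the ends of each edge share a bag and the bags
containing any given vertex form a nonempty subtree. Its \emph{width} is the
largest bag size minus one. It is \emph{nice} if it is rooted, the root and the
leaves have empty bags, and every non-leaf node either \emph{introduces} one
vertex into the bag of its only child, \emph{forgets} one vertex of that bag,
or \emph{joins} two children whose bags equal its own. Any tree decomposition
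can be made nice in polynomial time without increasing its
width~\cite[Chapter~7]{cygan}. We also need the following classical fact,
whose proof uses only a breadth-first search tree in each component.

\begin{proposition}[Baker~\cite{baker}, see Eppstein~\cite{eppstein}]\label{prop:tw}
Given a planar graph whose components have diameter at most $\ell$, a tree
decomposition of width at most $3\ell$ can be computed in polynomial time.
\end{proposition}

\section{Split Set Re-Embedding is a Labeling Problem}

We first define the patterns over which the algorithm branches. We then show
that solutions correspond to labelings of $\Gamma$ by parts of a pattern, and
finally we compute such a labeling.

\subsection{Branching over Patterns}\label{sec:patterns}

A stencil describes the content of one face, with its hubs standing for rims.

\begin{definition}
A \emph{stencil} is a loopless multigraph whose vertices are one or more copies
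and any number of pairwise non-adjacent \emph{hubs}. The edges at each hub are
numbered $1,\dots,d$, where $d\ge1$ is its degree. The hub is \emph{light} if
$d\le2$ and \emph{heavy} otherwise. We require that
\begin{enumerate}[(i)]
\item the stencil has a planar drawing in which the edges at each hub are
numbered in clockwise order,
\item two distinct, cyclically consecutive edges at a hub lead to different
copies, and
\item no two light hubs have the same sequence of neighbors, and there are no
parallel edges between copies.
\end{enumerate}
A \emph{pattern} is a set of vertex-disjoint stencils whose copies together
form a copy set, such that for each edge $ss'$ of $G[S]$ some copy of $s$ is
adjacent to some copy of~$s'$.
\end{definition}

\begin{lemma}\label{lem:count}
Every pattern has $O(k)$ vertices and edges. Up to renaming, all patterns can
be listed in $2^{O(k\log k)}$ time.
\end{lemma}
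\begin{proof}
Consider a stencil with $m$ copies. By (i) and (iii), it has at most $3m$ edges
between copies and at most $m$ hubs of degree one. The hubs of degree two,
viewed as edges, form a loopless planar multigraph on the copies with
multiplicity at most two. Hence there are at most $6m$ of them.

Suppose that there are $h$ heavy hubs with $e$ edges in total. These edges form
a bipartite plane multigraph, in which no boundary walk has length two by (ii).
All boundary walks thus have length at least four, and Euler's formula, applied
to each component, gives $e\le2(h+m)$. With $3h\le e$ we get $e\le6m$. So the
stencil has at most $3m+m+12m+6m=22m$ edges, and at most as many hubs. A
pattern has at most $2k$ copies, which proves the first claim.

To list the patterns, we try all $2^{O(k\log k)}$ choices of the vertices, the
edges, the map $\orig$, the partition into stencils, and an order of the edges
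at every vertex. Euler's formula tells us whether these orders belong to a
planar drawing, and the other conditions are checked directly.
\qed
\end{proof}

\subsection{Fitting a Pattern into the Drawing}\label{sec:fit}

A walk along a rim will correspond to one turn around a hub. The turn may end
at the edge where it began, so at a hub of degree $d$ we use $d+1$ as a second
number for edge~$1$.

\begin{definition}
A \emph{fit} of a pattern labels some faces of $\Gamma$ with one of its stencils
each, and some corners with a triple $(z,i,j)$ each, where $z$ is a hub and
$1\le i\le j\le\deg(z)+1$. All other faces and corners are \emph{blank}. The
following conditions must hold.
\begin{enumerate}[(F1)]
\item If a corner has a label $(z,i,j)$, then its face is labeled with the
stencil that contains~$z$.
\item A corner and its successor in the linear order of their rim are both
blank, or they have labels of the form $(z,i,j)$ and $(z,j,j')$, respectively.
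\item Every demand $ps$ is \emph{served} by a corner at $p$. This means that
the corner has a label $(z,i,j)$ and one of the edges $i,\dots,j$ of $z$ leads
to a copy of~$s$.
\item Every stencil labels exactly one face, and every heavy hub occurs at the
first corner of exactly one rim.
\end{enumerate}
\end{definition}

By (F2), the corners of a rim are all blank or all have the same hub, which we
call the hub of the rim. A light hub may be shared by many rims. This is what
keeps patterns small when $\Gamma$ has many components.

\begin{lemma}\label{lem:fit}
There is a solution if and only if some pattern has a fit.
\end{lemma}
\begin{proof}
Suppose that there is a solution, and let $f$ be a face of $\Gamma$ that
contains a copy. The part of the solution inside $f$ is a drawable insertion.
We draw its contraction as in Lemma~\ref{lem:holes}, delete the isolated
vertices $z_\rho$, and let the other vertices $z_\rho$ be the hubs.

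Cut the cyclic order of the edges at a hub $z_\rho$ into maximal \emph{runs}
of edges that lead to the same copy. Number the runs $1,\dots,d$ clockwise,
starting with the run that contains the first edge of $L_\rho$. Each edge
receives the number of its run, with one exception: if $d\ge2$ and run~$1$ also
contains a final segment of $L_\rho$, then the edges of that segment receive
$d+1$. For example, edges to the copies $u,u,v,v,w,u$ receive the numbers
$1,1,2,2,3,4$. The numbers are nondecreasing along~$L_\rho$.

Let $c_1,\dots,c_r$ be the corners of $\rho$. For $0\le a\le r$, let $t_a$ be
the largest number of an edge that ends at one of $c_1,\dots,c_a$, or $1$ if
there is no such edge. We label $c_a$ with $(z_\rho,t_{a-1},t_a)$. Every edge
that ends at $c_a$ has its number in $[t_{a-1},t_a]$.

Now keep only one edge of each run. Among light hubs with the same sequence of
neighbors keep only one, and let it replace the others in all labels. The
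result is a stencil, with which we label $f$. We do this for every face that
contains a copy and leave everything else blank. The stencils form a pattern,
because all copies and all edges between copies were kept. Conditions (F1),
(F2), and (F4) hold by construction, and each demand is served by the corner at
which its edge ends in the solution.

Conversely, suppose that a pattern has a fit. For each edge of $G[S]$ we keep
one edge of the pattern that represents it, and we delete the other edges
between copies. For each demand $ps$ we choose a corner $c$ that serves it,
say with label $(z,i,j)$, and a number $t\in[i,j]$ such that edge $t$ of $z$
leads to a copy $q$ of $s$. The demand will be drawn as an edge from $q$ to
$c$. Let $L_\rho$ list these edges for the rim $\rho$, sorted by corner and
then by $t$. By (F2), the numbers $t$ are nondecreasing along $L_\rho$.

Let $K$ be a stencil and let $f$ be the unique face that it labels. By (F1), a
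listed edge starts at a copy in $K$ if and only if it ends at a corner of $f$.
So these edges, the copies in $K$, and the edges kept between them form an
insertion into $f$. We turn the planar drawing of $K$ into a drawing of its
contraction in two steps.

First, we give each rim $\rho$ of $f$ a vertex $z_\rho$ of its own. If its hub
is heavy, we take this hub, which no other rim uses by (F4). If its hub is
light, then the edges at the hub form a pendant edge or a path of length two,
and we draw a duplicate right next to it. The numbering at the duplicate is
again clockwise, since at most two edges have only one cyclic order. If $\rho$
has no hub, we add $z_\rho$ as an isolated vertex. We then delete the original
light hubs.

Second, we replace each edge at $z_\rho$ by a possibly empty bundle of parallel
edges, one for each member of $L_\rho$ that chose it. The chosen numbers are
nondecreasing and lie between $1$ and $d+1$, where $d$ is the degree of the
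hub. We can therefore order the bundles internally so that $L_\rho$ is the
clockwise order at $z_\rho$; in the bundle of edge~$1$, the members with number
$d+1$ precede those with number~$1$.

By Lemma~\ref{lem:holes}, the insertion is drawable. Different stencils label
different faces, so all these drawings together form a solution.
\qed
\end{proof}

\subsection{Finding a Tree Decomposition}\label{sec:tw}

The \emph{corner graph} $A$ has one vertex for each face, each pistil, and each
corner of $\Gamma$. Every corner is joined to its face, to its pistil, and to
its successor on its rim, if it has one. This graph has size $O(n)$.
Conditions (F1) and (F2) are conditions on edges of $A$, and the demands of a
pistil can only be served by its neighbors in~$A$.

\begin{lemma}\label{lem:corner}
The graph $A$ is planar. If there is a solution, then
\begin{enumerate}[(a)]
\item every component of $A$ has diameter at most $18k$, and
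\item any $b$ pistils have at most $2b+4k$ demands in total.
\end{enumerate}
\end{lemma}
\begin{proof}
For a rim $\rho$ of a face $f$, draw the path formed by its corners from left
to right. Join every vertex of the path to the vertex $f$ above it and to a
vertex $z_\rho$ below it. Gluing these drawings at $f$, for all rims of $f$,
preserves planarity. By Lemma~\ref{lem:holes}, we can thus draw the vertex $f$
and these paths inside the face $f$, with every path vertex joined to its
pistil. Doing so for all faces gives a planar drawing of~$A$.

In a solution, at most $2k$ faces contain a copy, and every pistil has distance
two in $A$ from one of them. Hence every non-isolated vertex of $A$ is within
distance four of one of these faces. A shortest path has at most nine vertices
within distance four of a fixed vertex, so it has at most $18k$ vertices in
total. This proves~(a). For (b), the edges of the solution that represent these
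demands form a simple bipartite planar graph on at most $b+2k$ vertices.
\qed
\end{proof}

\subsection{Finding a Fit by Dynamic Programming}\label{sec:dp}

\begin{lemma}\label{lem:dp}
Suppose we are given a pattern and a nice tree decomposition of $A$ of
polynomial size, in which every bag has $O(k)$ vertices and the pistils of
every bag have $O(k)$ demands in total. Then we can decide in
$2^{O(k\log k)}\cdot n^{O(1)}$ time whether the pattern has a fit.
\end{lemma}
\begin{proof}
Call the stencils and the heavy hubs \emph{tokens}. A face \emph{uses} the
stencil that labels it, and the first corner of a rim uses its hub if this hub
is heavy. Condition (F4) says that every token is used exactly once.

Consider a node with bag $B$, and let $W$ be the set of vertices that occur in
bags below it but not in $B$. A \emph{partial fit} labels the faces and corners
in $B\cup W$, possibly as blank, so that (F1) and (F2) hold on the edges of
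$A[B\cup W]$, all demands of pistils in $W$ are served, and no token is used
twice in $W$. Its \emph{signature} $(\lambda,U,D)$ consists of its restriction
$\lambda$ to $B$, the set $U$ of tokens used in $W$, and the set $D$ of served
demands of pistils in $B$. We compute the signatures of all partial fits
bottom-up.
\begin{description}
\item[Leaf.] The only signature is the empty one.
\item[Introduce $v$.] Unless $v$ is a pistil, extend $\lambda$ to $v$ in all
ways that satisfy (F1) and (F2) on $A[B]$. In either case, add to $D$ the
demands of pistils in $B$ that are served by corners in $B$.
\item[Forget $v$.] Discard the signature if $v$ has a demand outside $D$ or uses
a token in $U$. Otherwise add the token used by $v$, if any, to $U$, and drop
the label or the demands of $v$.
\item[Join.] Combine signatures $(\lambda,U_1,D_1)$ and $(\lambda,U_2,D_2)$ of
the two children into $(\lambda,U_1\cup U_2,D_1\cup D_2)$ whenever
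$U_1\cap U_2=\emptyset$.
\end{description}
These rules are correct by induction. Indeed, an introduced vertex has no
neighbor in $W$, a forgotten vertex has all its neighbors in $B\cup W$, and at
a join the sets $W$ of the two children are disjoint and have no edge between
them. At the root we have $W=V(A)$, so a fit exists if and only if $U$ contains
all tokens in some signature of the root.

By Lemma~\ref{lem:count}, there are $O(k)$ tokens and $k^{O(1)}$ possible
labels. At each node there are thus $2^{O(k\log k)}$ choices for $\lambda$ and
$2^{O(k)}$ choices for $U$ and $D$. Each rule inspects single signatures or
pairs of them, which gives the running time.
\qed
\end{proof}

\begin{theorem}
\SSRE\ on a graph with $n$ vertices and with at most $k$ splits can be solved
in $2^{O(k\log k)}\cdot n^{O(1)}$ time, and hence in
$2^{O(k^2)}\cdot n^{O(1)}$ time.
\end{theorem}
\begin{proof}
We construct $A$ and reject if one of its components has diameter more than
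$18k$. Otherwise, Proposition~\ref{prop:tw} gives a tree decomposition of width
at most $54k$, which we make nice. We reject if the pistils in some bag violate
the bound of Lemma~\ref{lem:corner}(b). Both rejections are correct by
Lemma~\ref{lem:corner}. We then list the $2^{O(k\log k)}$ patterns by
Lemma~\ref{lem:count}, apply Lemma~\ref{lem:dp} to each, and accept if and only
if one of them has a fit. This answer is correct by Lemma~\ref{lem:fit}.
\qed
\end{proof}

\section{Conclusions}

Once the stencils of a solution are known, its planarity reduces to a
monotonicity condition along each rim. This separates the topological part of
\SSRE\ from the dynamic program and gives a short proof of the theorem of
N\"ollenburg et al., with a better dependence on $k$. It would be interesting
to know whether $2^{O(k)}\cdot n^{O(1)}$ time is possible. Our argument needs
the set $S$ as part of the input, so it does not settle the question
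from~\cite{nstvww} whether \textsc{Embedded Splitting Number}, where $S$ has to
be chosen as well, is fixed-parameter tractable.

\end{document}
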